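# Conserved kinetic energy, stable polarized states and stable Josephson vortices in spinor condensates with current-density interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linearly coupled condensates with current-density interactions do not conserve their total energy, and numerical work has associated their instabilities with polarization and Josephson currents. We show that the kinetic energy is nevertheless an exact constant of motion, and use it to study stability analytically in a ring. Polarized plane waves are stable in a window of parameters where the unpolarized ones are not. Plane-wave superpositions are proved stable in explicit regions that extend to arbitrarily strong interactions. We also find Josephson vortices in closed form, and show that they can be stable at both weak and strong interactions.

## I. Introduction

Bose-Einstein condensates whose interaction energy is proportional to the local current have been produced by optical dressing [1]. They realize a chiral theory with a density-dependent gauge potential [2,3]. For a single component, the conserved energy is known to be purely kinetic [2,4], and the ring currents [4], the modulational instability [5] and a point-like Josephson junction [6] have been studied.

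Arazo *et al.* [7] extended the model to two linearly coupled components. They showed that the total energy is no longer conserved, and derived the excitation spectrum of unpolarized plane waves. From numerical examples they concluded that polarization and Josephson currents are destabilizing. A numerical time evolution also indicated that a particular superposition of two plane waves is stable. To our knowledge, no analytical stability result is available for the polarized states, the superpositions or the Josephson vortices of this model.

Here we provide such results for all three families. They rest on a conservation law that survives the linear coupling and assigns a signature to each Bogoliubov mode. We prove the stability of the superposition simulated in Ref. [7], and show that neither polarization nor a Josephson current implies instability. The use of mode signatures goes back to Krein (see Ref. [8]), and related criteria for real spectra of block operators can be found in Refs. [9,10]. The criterion needed here is derived in full.

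Section II introduces the conservation law, a family of exact solutions, and a condition for their stability. Section III deals with plane waves and their superpositions, and Sec. IV with Josephson vortices. Section V discusses the scope of the results.

## II. Model

In ring units, $\hbar=M=R=1$, the spinor $\Psi=[\psi_\uparrow\;\psi_\downarrow]^T$ obeys [7]

$$
i\partial_t\psi_\sigma=\Big[\tfrac12(\hat p-\Omega)^2+\kappa J_\sigma\Big]\psi_\sigma-\nu\,\psi_{\bar\sigma},\qquad J_\sigma=\mathrm{Im}(\psi_\sigma^*\partial_x\psi_\sigma). \tag{1}
$$

Here $\hat p=-i\partial_x$, $\Omega$ is the rotation rate of the frame, $\bar\sigma$ is the spin opposite to $\sigma$, and $\kappa,\nu>0$. The particle number $N$ is conserved. We write $n_0=N/2\pi$, $J=J_\uparrow+J_\downarrow$, and $g=\kappa n_0$, which is the parameter $\tilde\kappa$ of Ref. [7].

*Every smooth solution of Eq. (1) conserves the laboratory kinetic energy* $T=\frac12\oint|\partial_x\Psi|^2dx$. Both $(\hat p-\Omega)^2$ and the linear coupling commute with $\hat p^2$, so only the potential $\kappa J_\sigma$ can change $T$. Ehrenfest's theorem gives

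$$
\frac{dT}{dt}=-\sum_\sigma\oint J_\sigma\,\partial_x(\kappa J_\sigma)\,dx=0 . \tag{2}
$$

At $\Omega=0$, the variation of the total energy noticed in Ref. [7] is therefore confined to the Josephson term, and can never exceed $2\nu N$.

### A. Types of solutions

For an integer $q\geq1$ and two spinors $A$ and $B$, consider

$$
\Psi=A(t)\,e^{iqx}+B(t)\,e^{-iqx}. \tag{3}
$$

We call this set of states a *shell*. Its currents $J_\sigma=q(|A_\sigma|^2-|B_\sigma|^2)$ are uniform, so Eq. (1) reduces exactly to

$$
i\dot A=\big[\tfrac12(q-\Omega)^2+h\big]A,\qquad i\dot B=\big[\tfrac12(q+\Omega)^2+h\big]B, \tag{4}
$$

with $h=\kappa\,\mathrm{diag}(J_\uparrow,J_\downarrow)-\nu\sigma_x$. The total current $J$ is constant. The vector $\mathbf s=q(A^\dagger\boldsymbol\sigma A-B^\dagger\boldsymbol\sigma B)$, whose component $s_z$ is the spin current, obeys the integrable equation of a two-mode junction [11],

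$$
\dot{\mathbf s}=(-2\nu,\,0,\,\kappa s_z)\times\mathbf s . \tag{5}
$$

The conservation of $T$ and $N$ implies that of $\sum_p\epsilon_p|\Psi_p|^2$, where $\Psi_p$ are the Fourier amplitudes and

$$
\epsilon_p=(p^2-q^2)/2 .
$$

This has a direct nonlinear consequence. For solutions with the symmetry $\Psi(x+\pi/q)=-\Psi(x)$, all occupied modes outside the shell have $\epsilon_p\ge 4p^2/9$. A solution that starts close to the shell in the kinetic-energy norm thus stays close to it at all times. For $q=0$ no symmetry is needed, and uniform Josephson oscillations of any amplitude never break up into spatial patterns. Such a breakup does occur with contact interactions [12].

A shell state is stationary when $A$ and $B$ are eigenvectors of $h$, with eigenvalues $h_A$ and $h_B$, and $\Omega=(h_A-h_B)/2q$. Both spinors can be made real by a translation and a global phase.

- For $h_A=h_B$ one recovers the plane waves and superpositions of Ref. [7]. Plane waves exist at any $\Omega$, which only Doppler shifts their excitations, so we take $\Omega=0$ for them.
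- For $h_A\ne h_B$ one obtains new states, which carry Josephson currents (Sec. IV).

We denote by $\Gamma$ the level splitting of $h$. If $s_z=0$, then $\Gamma=2\nu$. Otherwise Eq. (5) requires $\kappa s_x=-2\nu$ and $s_y=0$, so $\Gamma=\kappa|\mathbf s|\le qg$.

### B. Linear excitations

As in Ref. [7], a state is called *stable* if all its Bogoliubov frequencies are real. In the ring the spectrum is discrete and the modes are smooth.

Consider first perturbations within the shell. The linearized equations for $\delta\mathbf s$ and $\delta J$ are closed, with frequencies $0$ and $\pm\omega_J$, where

$$
\omega_J^2=\kappa^2s_z^2+2\nu(2\nu+\kappa s_x). \tag{6}
$$

Perturbations with $\delta\mathbf s=0$ and $\delta J=0$ leave $h$ unchanged and evolve unitarily. Hence the shell modes are stable if and only if $\omega_J^2\ge0$. This always holds when $s_z\neq0$.

For general perturbations, after removing the stationary phase factor, we write

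$$
\delta\Psi=\sum_p\big[u_pe^{i(px-\omega t)}-v_p^*e^{-i(px-\omega^*t)}\big],\qquad \delta J_\sigma=\sum_kj_{k\sigma}e^{i(kx-\omega t)}+\text{c.c.}
$$

Let $y_p=(u_p,v_p)^T$, and let $A$ and $B$ act as diagonal matrices in spin. The Bogoliubov equations $\mathcal By=\omega y$ read

$$
\omega y_p=\Lambda_py_p+\kappa\,C_pj,\qquad C_pj=\binom{Aj_{p-q}+Bj_{p+q}}{Bj_{p-q}+Aj_{p+q}}, \tag{7}
$$

$$
j_k=\Big(\frac k2+q\Big)(Au_{k+q}+Bv_{k+q})+\Big(\frac k2-q\Big)(Bu_{k-q}+Av_{k-q}), \tag{8}
$$

where $\Lambda_p=\mathrm{diag}(e_p,-e_{-p})$ and $e_p=\epsilon_p-\Omega p+h-(h_A+h_B)/2$.

Since $k(k/2\pm q)=\epsilon_{k\pm q}$, Eq. (8) implies $Sj=\sum_p\epsilon_pC_p^\dagger y_p$, with $(Sj)_k=kj_k$. The second variation of $T-q^2N/2$ defines the indefinite product

$$
[y,y']=\sum_p\epsilon_p\,y_p^\dagger y_p'. \tag{9}
$$

The operator $\mathcal B$ is symmetric with respect to it, because

$$
[y,\mathcal By']=\sum_p\epsilon_py_p^\dagger\Lambda_py_p'+\kappa\sum_kk\,j_k^\dagger j_k'
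$$

is Hermitian. A mode with nonreal frequency must therefore have $[y,y]=0$. We call the sign of $[y,y]$ the signature of the mode.

Equations (7) and (8) split into classes $k\equiv k_0$, $p\equiv k_0-q \pmod{2q}$, with $k_0=0,\dots,2q-1$. In the class $k_0=0$ the product is nonnegative and vanishes only on the shell, so Eq. (6) decides its stability. Each of the other classes has a single *inner* momentum $p_0=k_0-q$, for which

$$
\epsilon_{p_0}=-\eta,\qquad \eta=k_0(2q-k_0)/2>0 .
$$

All the remaining, *outer*, momenta have $\epsilon_p>0$. These classes thus have four negative directions each, whatever the values of $g$ and $\nu$.

### C. A condition for real frequencies

Fix a class $k_0\ne0$ and a number $w>0$ such that $e_{\pm p}>w$ for all its outer momenta. For $\omega\in[-w,w]$, eliminating the outer amplitudes from Eq. (7) gives the following operator on the currents with $k>0$:

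$$
\mathcal R(\omega)=\frac S\kappa+\sum_{p>q}\epsilon_p\,C_p^\dagger(\Lambda_p-\omega)^{-1}C_p . \tag{10}
$$

The sum over $p<-q$ gives likewise an operator $\mathcal L(\omega)$ on the currents with $k<0$. Both are bounded perturbations of $S/\kappa$, and both increase with $\omega$. When they are invertible, we define the Hermitian matrix

$$
F(\omega)=\Lambda_{p_0}-\omega-\eta\,C_{p_0}\,[\mathcal R(\omega)\oplus\mathcal L(\omega)]^{-1}C_{p_0}^\dagger . \tag{11}
$$

*All frequencies of the class are real if*

$$
\mathcal R(-w)>0,\quad F(-w)>0,\qquad \mathcal L(w)<0,\quad F(w)<0. \tag{12}
$$

To prove it, suppose that $y_1$ is a mode with nonreal frequency $\omega_1$. Since $[y_1,y_1]=0$, its inner component $\xi$ is nonzero.

By monotonicity, $\mathcal R>0$ and $\mathcal L<0$ throughout $[-w,w]$. For each $\omega$ in this interval there is then a vector $y(\omega)$ that has inner component $\xi$ and solves the outer equations. The vector $(\mathcal B-\omega)y(\omega)$ is purely inner and equals $F(\omega)\xi$. With $f=\xi^\dagger F\xi$, the symmetry of $\mathcal B$ gives

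$$
(\omega-\omega')\,[y(\omega'),y(\omega)]=\eta\,[f(\omega)-f(\omega')],
$$

so $[y(\omega),y(\omega)]=\eta f'(\omega)$.

Because $f(-w)>0>f(w)$, there is a zero $\omega_0$ of $f$ with $f'(\omega_0)\le0$. The vector $y_0=y(\omega_0)$ has $[y_0,y_0]\le0$. Symmetry also gives $(\omega_1-\omega_0)[y_0,y_1]=-\eta f(\omega_0)=0$. Hence $[y_1-y_0,y_1-y_0]\le0$.

But $y_1-y_0$ is purely outer, so it must vanish. Then $F(\omega_0)\xi=(\omega_1-\omega_0)\xi$, which contradicts $f(\omega_0)=0$ and completes the proof.

The reflection $(k,p,\omega)\to(-k,-p,-\omega)$, with $u\leftrightarrow v$, maps the last two conditions in Eq. (12) onto the first two for the class $2q-k_0$. It is therefore enough to check the first two in every class, using the same $w$ for $k_0$ and $2q-k_0$.

A simpler test follows by dropping the term in $\mathcal L^{-1}$, which contributes positively to $F(-w)$, and taking a Schur complement. With $c_R=(B,A)^T$, it suffices that

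$$
\Lambda_{p_0}+w>0,\qquad \mathcal R(-w)-\eta\,c_R^\dagger(\Lambda_{p_0}+w)^{-1}c_R>0, \tag{13}
$$

where the subtracted term acts on $j_{k_0}$.

As a first application, let $\lambda=\kappa\max_\sigma(A_\sigma^2+B_\sigma^2)\le g$. *Every stationary shell state with $\omega_J^2\ge0$ is stable if*

$$
4(q\lambda+\Gamma)<1. \tag{14}
$$

*In particular, all shell states with spin current are stable when $8qg<1$.*

To see this, take $w=\eta+1/2$ and $\rho=1/2-2\Gamma$. Let $\epsilon_*=\epsilon_{q+k_0}=\eta+k_0^2$ be the first outer energy with $p>0$. We have $\|e_p-\epsilon_p\|\le\Gamma\max\{1,(q+|p|)/2q\}$. This bound is less than $2\Gamma$ at $p=q+k_0$, and its ratio to $\epsilon_p$ decreases for larger $p$. It follows that

$$
\Lambda_{p_0}+w\ge\rho,\qquad e_{\pm p}-w\ge\rho\,\epsilon_p/\epsilon_*\quad(p\ge q+k_0).
$$

The $u$ terms in $\mathcal R(-w)$ are positive and can be dropped. By the Cauchy-Schwarz inequality, each $v$ term is at least $-(\lambda\epsilon_*/\kappa\rho)(|j_{p-q}|^2+|j_{p+q}|^2)$. Equation (13) therefore holds if

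$$
\frac{k_0}{\lambda}>\frac{\eta+\epsilon_*}{\rho}=\frac{2qk_0}{\rho},\qquad \frac{k_0+2q}{\lambda}>\frac{2\epsilon_*}{\rho}=\frac{k_0(k_0+2q)}{\rho}.
$$

Both inequalities follow from $\rho>2q\lambda$, which is Eq. (14).

## III. Plane wave spectrum

Unpolarized in-phase states have $A=a\sqrt{n_0/2}\,(1,1)^T$ and $B=b\sqrt{n_0/2}\,(1,1)^T$, with $a^2+b^2=1$. Their excitations separate into a density channel and a spin channel. Each obeys Eqs. (7) and (8) with scalar amplitudes $a$ and $b$, with $\kappa$ replaced by $\lambda=g/2$, and with $e_p=\epsilon_p+\Delta$. Here $\Delta=0$ for density modes and $\Delta=2\nu$ for spin modes. Out-of-phase states have $\Delta=0$ and $-2\nu$.

Plane waves correspond to $b=0$, and we allow them either sign of $q$. One then recovers the dispersion of Ref. [7],

$$
\omega=k\Big(q+\frac\lambda2\Big)\pm\sqrt{\frac{\lambda^2k^2}{4}+\Big(\frac{k^2}2+\Delta\Big)\Big(\frac{k^2}2+\Delta+2q\lambda\Big)} . \tag{15}
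$$

### A. Dynamical stability of polarized plane waves

Polarized plane waves exist for $\gamma=2\nu/(g|q|)<1$. Their relative population imbalance $z$ satisfies $z^2=1-\gamma^2$ [7]. Each $j_k$ couples only to $u_{k+q}$ and $v_{k-q}$. For $|k|>2|q|$ both have positive energy $\epsilon_p$, so the frequencies are real. By continuity, they are also real at $|k|=2|q|$.

With $\omega'=\omega-qk$, the secular equation is

$$
\det\big[\omega'^2-\mathcal A^2-G\,(k\omega'+2q\mathcal A)\big]=0,
$$

where $\mathcal A=k^2/2+h-h_A$ and $G=g(1+z\sigma_z)/2$. In the eigenbasis of $h$ one has $\mathcal A=\mathrm{diag}(k^2/2,\,k^2/2-gq)$ and

$$
G_{11}=\frac g2(1+z^2),\qquad G_{22}=\frac g2(1-z^2),\qquad \det G=\frac{g^2}{4}(1-z^2).
$$

The determinant is thus linear in $z^2$, and it factorizes at $z^2=0$ and at $z^2=1$.

In this subsection we measure $k$ in units of $|q|$, write $\omega$ for $\omega'/q^2$, and set $\bar g=g/|q|$ and $\tau=\mathrm{sgn}\,q$. The determinant becomes

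$$
P(\omega)=z^2\,X\,(\omega^2-\omega_*^2)+\gamma^2\,Y\,(Y+\tau\bar gk^2), \tag{16}
$$

with $\omega_*=\bar g-\tau k^2/2$ and

$$
X=\omega^2-\frac{k^4}4-\bar gk(\omega+\tau k),\qquad Y=\omega^2-\frac{k^4}4-\frac{\bar gk}2(\omega+\tau k).
$$

At $k=0$ the roots are $0,0,\pm\bar gz$. *A polarized plane wave is therefore stable if and only if the quartic (16) has only real roots at the $2|q|-1$ values $k=1/|q|,\dots,2-1/|q|$.*

In the large-ring limit, $|q|\to\infty$ at fixed $\bar g$ and $z$, these values fill the interval $0<k<2$. We show the following.

*(i) In large rings, polarized plane waves are unstable unless $q<0$ and $4\le\bar g<9/2$.*

*(ii) For $q<0$ and each $z^2\in(1/2,1)$ there is a $\bar g_+>4$ such that the wave is stable in rings of every size when $4\le\bar g<\bar g_+$.*

For $q<0$, set $\omega=ck$, $t=k^2/4$ and $\mathsf y=Y/k^2=c^2-t-\bar g(c-1)/2$. Then

$$
P/k^2=4t\,\mathsf y(\mathsf y-\bar g)-\bar g^2z^2\big[t(c^2-4c+2)+c^2-\bar g(c-1)\big]. \tag{17}
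$$

As $t\to0$, the sound velocities solve $c^2-\bar g(c-1)=0$. They are complex for $\bar g<4$, which proves (i) in that range.

The remaining cases of (i) are $q>0$, and $q<0$ with $\bar g\ge9/2$. Let $\omega_X$ be the larger root of $X$. It starts below $\omega_*$ at $k=0$ and meets it at a first wave number $k_1$. For $q>0$ this happens because $\omega_*$ decreases to zero. For $q<0$ it happens because $\omega_X=2\bar g-2>\bar g+2=\omega_*$ at $k=2$.

Let $\omega_Y$ be the largest real root of $Y(Y+\tau\bar gk^2)$. In both cases $X(\omega_Y)<0$:

- For $q>0$, $\omega_Y>0$ is a root of $Y$, and $X(\omega_Y)=-\bar gk(\omega_Y+k)/2$.
- For $q<0$, $\omega_Y$ is a root of $Y-\bar gk^2$, and $X(\omega_Y)=\bar gk(3k-\omega_Y)/2$. Here $\omega_Y>3k$, because $Y-\bar gk^2=k^2(9-2\bar g-k^2/4)<0$ at $\omega=3k$.

Consequently $0<\omega_Y<\omega_X\le\omega_*$, and $P(\omega_Y)>0$ for $0<k\le k_1$.

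Suppose all roots of $P$ were real in this range of $k$. The largest one starts at $\bar g|z|$, above $\omega_Y$, and could never cross $\omega_Y$. At $k=k_1$, however, $X(\omega^2-\omega_*^2)$ has a double root at $\omega_X$ and is nonnegative for $\omega>\omega_Y$. The second term of Eq. (16) is positive there, so $P$ has no root above $\omega_Y$. This contradiction yields an open band of unstable wave numbers and proves (i).

To prove (ii), we show that $P$ has the signs $-,+,-$ at three increasing frequencies, so that it has four real roots. Let $\bar g\ge4$ and $0<k<2$.

At $\omega=0$ we have $X>0$ and $0<Y<\bar gk^2$, so $P(0)<0$. At $\omega=2k$, the inequality $\mathsf y(\mathsf y-\bar g)\ge-\bar g^2/4$ gives

$$
P(2k)/k^2\ge\bar g^2\big[t(2z^2-1)+z^2(\bar g-4)\big]>0\qquad(z^2>1/2). \tag{18}
$$

It remains to find a $c>2$ at which Eq. (17) is negative. At $\bar g=4$ there is one for every $t\in[0,1]$:

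- For $0<t<1$, take $c=2+\sqrt t$. Equation (17) then equals $-16\gamma^2t(1-t)$.
- For $t=0$, it equals $-16z^2(c-2)^2$.
- For $t=1$, it vanishes at $c=3$ with slope $64\gamma^2>0$, and so is negative just below $c=3$.

By compactness of $[0,1]$, this property persists for $\bar g$ slightly above 4, which proves (ii).

At $\bar g=4$ and $q<0$, Eq. (15) shows that both unpolarized waves have an unstable density mode at the lowest ring wave number. The polarized waves are then the *only* stable plane waves with that winding number and particle number.

Finite rings have further stable regions. The state with $q=-1$ and $g=10$ was reported in Ref. [7] to have unstable modes at every coupling. Statement (i) confirms this for continuous $k$, but in the ring only $k=1$ matters. There $P(0)<0$, $P(2)>0$ for $z^2>1/2$, and

$$
P(19/2)=-100\,z^2+1781.25\,\gamma^2,\qquad\gamma=\nu/5 .
$$

This is negative for $\nu\le1$, so the state is stable for all such couplings.

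### B. Plane-wave superpositions at $\Omega=0$

Polarized superpositions are stable for $8qg<1$, by Eq. (14). We now turn to the unpolarized in-phase states, parametrized in Ref. [7] by $b/a=(1-\alpha)/(1+\alpha)$. We define

$$
D=a^2-b^2=\frac{2\alpha}{1+\alpha^2},\qquad\beta=2|ab|=\sqrt{1-D^2},
$$

and use a translation to make $ab\ge0$. For these states $s_x=J=qn_0D$.

The derivation of Eq. (14) applies to each channel with $w=\eta+1/2+\Delta$ and $\rho=1/2$. Together with Eq. (6), this gives an exact threshold. *For $2qg<1$ and any $\alpha$ and $\nu$, an in-phase superposition is stable if and only if $\kappa J\ge-2\nu$.*

Stability also extends to strong interactions. *For $q=1$ and any $g>0$, the in-phase superposition is stable if*

$$
1/\sqrt2<\alpha<\sqrt2,\qquad 2\nu\,(g+4)\le1 . \tag{19}
$$

Since $J>0$, the shell modes are stable, and only the class of odd $k$ remains, with $p_0=0$ and $\eta=1/2$. The operator $\mathcal R$ is real and tridiagonal, so it can be tested on real vectors. The momentum $p$ contributes

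$$
\frac{\epsilon_p}{e_p^2-\omega^2}\Big[(\omega+De_p)\,j_{p-1}^2+2\beta\omega\,j_{p-1}j_{p+1}+(\omega-De_p)\,j_{p+1}^2\Big]. \tag{20}
$$

At $\omega=-w$, this is at least $t_p^-j_{p-1}^2-t_p^+j_{p+1}^2$, where

$$
t_p^\pm=\epsilon_p\,\frac{De_p\pm(1+\beta)w}{e_p^2-w^2}.
$$

Set $\zeta=1/(\lambda+2)$ and $w=3\zeta/2$. Equation (19) means that $\beta<1/3$, $D>\sqrt8/3$, and $0\le\Delta\le\zeta/2$ in both channels. Using $w/e_p\le\zeta\le1/2$, we find

$$
t_p^+\le D+\frac{1+\beta}{\lambda+1},\qquad t_p^-\ge D-\frac{(1+\beta)w+\Delta}{\epsilon_p}.
$$

For $k\ge3$ these bounds give

$$
t_{k-1}^+-t_{k+1}^-\le\frac4{3(\lambda+1)}+\frac\zeta3<\frac k\lambda ,
$$

while $1/\lambda+t_2^-\ge D-2\zeta/3>0$. Hence $\mathcal R(-w)>0$.

Define $r_\pm$ by $1/r_\pm=[\mathcal R(\pm w)^{-1}]_{11}$. Then

$$
r_-\ge D-\frac{2\zeta}{3},\qquad r_+\le\mathcal R_{11}(w)\le\frac1\lambda+D+\frac1{\lambda+1}\le D+\frac2\lambda .
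$$

The vectors $c_L=(a,b)^T$ and $c_R=(b,a)^T$ satisfy $c_Lc_L^T-c_Rc_R^T=D\,\mathrm{diag}(1,-1)$. Equation (11) can therefore be written as

$$
2F(-w)=3\zeta-\Big[\frac{1-2\Delta}D-\frac1{r_+}\Big]c_Lc_L^T-\Big[\frac1{r_-}-\frac{1-2\Delta}D\Big]c_Rc_R^T . \tag{21}
$$

The first bracket is at most $2\zeta/D^2$. The second is at most $\zeta\{2/[3D(D-1/3)]+1/D\}$. Both are less than $9\zeta/4$. Since $c_Lc_L^T+c_Rc_R^T\le1+\beta<4/3$, we obtain $F(-w)>0$, and Eq. (12) proves the claim.

*The superposition simulated in Ref. [7], with $q=1$, $g=10$, $\nu=0.3$ and $\alpha=0.8$, is also stable.* Its density channel is covered by the argument above. Its spin channel has $\lambda=5$, $\Delta=0.6$, $D=40/41$ and $\beta=9/41$, and we apply Eq. (13) with $w=0.9$.

The matrix $\Lambda_0+w=\mathrm{diag}(1,\,0.8)$ is positive. For $p\ge4$ we have $e_p\ge8.1$, which gives $t_p^->0.77$ and $t_p^+<1.13$. The coefficients of $j_k^2$ with $k\ge5$ are thus positive. Keeping the $p=2$ term exactly, the remaining form in $(j_1,j_3)$ is bounded below by

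$$
\begin{pmatrix}\frac15+\frac{157}{328}-\frac{409}{656}&-\frac{27}{328}\\[3pt]-\frac{27}{328}&\frac35-\frac{403}{328}+0.77\end{pmatrix}.
$$

The diagonal entries exceed $0.055$ and $0.141$, and the off-diagonal modulus is below $0.083$. The matrix is positive definite, as required.

Some restriction on $\nu$ is necessary at strong interactions. For $q=1$, $g=10$ and $b=0$, the lower spin branches of Eq. (15) at $k=1$ and $k=3$ cross when $132\Delta^2+1180\Delta=1467$. This occurs at $\nu\simeq0.553$ and $\omega_c\simeq-1.49$, where no other branch of the class is present.

The full secular matrix is $S/\lambda$ plus the terms (20) for all even $p$, and it is diagonal at $\beta=0$. Its entries at $k=1$ and $k=3$ vanish at $\omega_c$ with opposite slopes, $m_1\simeq-0.55$ and $m_3\simeq1.28$. For small $\beta$ they are coupled by $\beta m$, with $m=\omega_c\epsilon_2/(e_2^2-\omega_c^2)\neq0$. Eliminating the other entries adds only terms of order $\beta^2$, so

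$$
\omega=\omega_c\pm i\beta\,|m|/\sqrt{|m_1m_3|}+O(\beta^2).
$$

At this resonance, any sufficiently small counter-propagating admixture destabilizes the plane wave.

## IV. Josephson vortices

We finally consider $h_A\ne h_B$. For $2\nu<qg$, define $\vartheta\in(0,\pi/4)$ by $\sin2\vartheta=2\nu/(qg)$. The state

$$
\Psi=\sqrt{\frac{n_0}2}\left[\binom{\cos\vartheta}{-\sin\vartheta}e^{iqx}+\binom{\sin\vartheta}{\cos\vartheta}e^{-iqx}\right] \tag{22}
$$

has $h=(qg/2)(\sigma_z\cos2\vartheta-\sigma_x\sin2\vartheta)$. Its two spinors are eigenvectors of $h$ with eigenvalues $\pm qg/2$. It is therefore an exact stationary solution at $\Omega=g/2$.

The two components have winding numbers $\pm q$, so their relative phase makes $2q$ full turns around the ring. The densities and the Josephson current are

$$
n_{\uparrow,\downarrow}=\frac{n_0}2\,(1\pm\sin2\vartheta\cos2qx),\qquad \mathcal I_\varphi=4\nu\,\mathrm{Im}(\psi_\uparrow\psi_\downarrow^*)=2\nu n_0\sin2qx .
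$$

This is a lattice of $2q$ co-rotating Josephson vortices [13]. It has $s_z\ne0$, $\lambda=g/2$ and $\Gamma=qg$. By Eq. (14), *the lattice is stable throughout its range of existence when $6qg<1$.*

A second exact solution is $\Psi=\sqrt{n_0}\,(\cos qx,\;i\sin qx)^T$, at $\Omega=-\nu/q$. It carries the Josephson current $-2\nu n_0\sin2qx$. Its relative phase jumps by $\pi$, as in the counter-rotating vortices of Ref. [7]. Since $s_x=qn_0>0$, Eqs. (6) and (14) show that it is stable for $2qg+8\nu<1$.

The lattice (22) can also be stable at strong interactions. *For sufficiently small $\nu>0$, it is unstable if $g^2-8qg+4<0$. It is stable if $g^2-8qg+4>0$, except possibly at a discrete set of values of $g$.*

At $\nu=0$ the components are independent plane waves with wave numbers $q'=\pm q$. In the rotating frame their frequencies are

$$
\omega=k\,(q'-\lambda+c),\qquad c=\frac\lambda2\pm\frac12\sqrt{\lambda^2+4\lambda q'+k^2}. \tag{23}
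$$

If $g^2-8qg+4<0$, the mode with $q'=-q$ and $k=1$ is complex, and it remains so for small $\nu$.

If $g^2-8qg+4>0$, all these frequencies are real. Inserting $u,v\propto(ck\mp k^2/2)^{-1}$ in Eq. (9) shows that their signature is the sign of $(c+q')(2c-\lambda)$. This quantity does not vanish in the classes $k_0\ne0$. The product of $c+q'$ over the two branches is $q^2-k^2/4$. Hence each wave number with $0<|k|<2q$ has one negative mode per component, which makes four in each class.

Within a class, frequencies of opposite signature coincide only at isolated values of $g$. They are algebraic functions of $\lambda$, and only finitely many $k$ can take part in a coincidence when $\lambda$ is bounded. It is thus enough to check that no two of them coincide identically on either interval where $g^2-8qg+4>0$:

- As $\lambda\to0$, the negative modes have $|\omega|\to\eta$. The positive modes have limits with $|\omega|\ge\eta+1$.
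- As $\lambda\to\infty$, the negative modes have $\omega\simeq-\lambda k$ with $|k|<2q$. The positive modes have either $\omega\to2q'k$, or $\omega\simeq-\lambda k$ with $|k|>2q$.

Away from the coincidences, the four negative modes of each class span a negative-definite spectral subspace. The change in $\mathcal B$ with $\nu$ is relatively bounded and continuous, so this subspace persists for small $\nu$ [14], and its frequencies remain real.

An unstable mode would be orthogonal to this subspace and have $[y,y]=0$. Together they would span a five-dimensional nonpositive subspace, whereas Eq. (9) has only four negative directions in the class. The class $k_0=0$ is stable by Eq. (6), which completes the proof.

For example, take $q=1$ and $g=10$, the interaction strength used for the vortices of Ref. [7]. The negative modes have $|\omega|\simeq4.725$ and $4.891$. The nearest positive mode has $|\omega|\simeq4.888$. This value of $g$ is therefore not exceptional, and the two-vortex state (22) is stable at small enough coupling.

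## V. Discussion and conclusions

The spinor condensate with current-density interactions conserves its kinetic energy exactly. For the states (3), every instability outside the shell must therefore involve the finitely many momenta with $|p|<q$. Whether one occurs depends on resonances between modes of opposite signature, and is not decided by polarization or Josephson currents alone. This led us to an exact criterion for polarized plane waves, to stability proofs for superpositions, and to stable Josephson vortices in closed form.

The conservation law also survives a spin-independent contact potential $g_cn$, where $n$ is the total density. Equation (2) and the continuity equation then show that $T+\frac{g_c}2\oint n^2dx$ is constant.

Apart from the nonlinear bounds of Sec. II A, our stability statements concern the Bogoliubov spectrum. Conditions (14) and (19) are sufficient but not necessary, and we have not obtained the boundary $\bar g_+$ in closed form. The solitons and localized vortices computed in Ref. [7] lie outside the family (3), so our results do not conflict with the decay reported for some of them. Their analytical treatment remains open.
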